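\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\tilde\gamma}

\begin{document}

\title[Finite system scheme for mutually catalytic particle systems]{Finite System Scheme for Mutually Catalytic Branching Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two populations of particles on a large discrete torus, each branching at a rate proportional to the local size of the other. In dimensions $d\geq3$ we prove that the rescaled total masses converge, as processes, to the mutually catalytic diffusion. This holds for every branching rate and every critical offspring law with finite variance, under a necessary and sufficient condition on the initial states. It settles a conjecture of Jamchi Fugenfirov and Mytnik. For $d=1$ we prove convergence, again for every rate, to an infinite rate process on the circle. For $d=2$ we prove tightness for every rate and convergence below an explicit threshold, and we show that the expected continuum limit does not exist when the rate is large.
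\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Mutually catalytic branching was introduced by Dawson and Perkins \cite{DP} as a system of interacting diffusions. Its uniqueness theory rests on the self-duality found by Mytnik \cite{M}. Cox, Dawson and Greven \cite{CDG} studied these diffusions on large tori, following the finite system scheme of \cite{CG}. For $d\geq3$ they showed that the spatial averages, with time sped up by the volume, converge to the solution of
\begin{equation}\label{sde}
dX_t=\sqrt{\tg X_tY_t}\,dw^1_t,\qquad dY_t=\sqrt{\tg X_tY_t}\,dw^2_t,
\end{equation}
where $w^1,w^2$ are independent Brownian motions. This solution is a time change of a planar Brownian motion stopped at the boundary of the quadrant, and it is unique in law. D\"oring, Klenke and Mytnik \cite{DKM} obtained the same limit for an infinite rate model on the complete graph.

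Jamchi Fugenfirov and Mytnik \cite{JM} constructed the corresponding particle system, which is not self-dual. By an approximate duality they proved the following result. The notation is explained in Section~\ref{s:model}, and $g_\infty$ is the Green function of the walk on $\mathbb Z^d$.

\begin{thm}[Theorem 2.6 in \cite{JM}]\label{t:JM}
Let $d\geq3$, let the motion be the nearest neighbor walk, and let the initial configurations be constant. Suppose that
\[
\sum_kk^3\nu_k<\infty,\qquad \gamma\sigma^2<3^{-5/2}\big(\tfrac12g_\infty(0)+1\big)^{-1}.
\]
Then for each fixed $T\in(0,1]$, $(X^n_T,Y^n_T)$ converges in law to the solution of \eqref{sde} at time $T$, with $\tg=\gamma\sigma^2$.
\end{thm}

They conjectured that the bound on $\gamma\sigma^2$ can be dropped. They also asked about functional convergence, random initial states, and the dimensions $d=1,2$. These questions are the subject of this paper.

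The closest results in low dimensions concern diffusion models. Dawson et al.\ \cite{D1,D2} constructed a mutually catalytic process in $\mathbb R^2$ as a limit of the lattice diffusions and proved its uniqueness, for small branching rates. On $\mathbb R$, Blath, Hammer and Ortgiese \cite{BHO} constructed an infinite rate process whose two noises have correlation $\varrho\in(-1,0)$; see also Hammer and Ortgiese \cite{HO}. Their convergence is in the Meyer--Zheng topology, and in the Skorokhod topology if $\varrho<-1/\sqrt2$ and the initial state is of Heaviside type. They need bounded second moments, which excludes the mutually catalytic case $\varrho=0$.

\subsection{Paper overview}

Section~\ref{s:model} contains the model and the results, and Section~\ref{s:mom} the basic estimates. The case $d\geq3$ is treated in Section~\ref{s:high}. For $d\leq2$, tightness is proved in Section~\ref{s:tight} and the limits are studied in Section~\ref{s:low}.

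\section{The Model and Main Results}\label{s:model}

\subsection{Description of the Model}

Put $l=2n+1$, $N=l^d$ and $\Lambda_n=\mathbb Z^d/l\mathbb Z^d$. Let $p$ be a symmetric probability on $\mathbb Z^d$ whose support generates $\mathbb Z^d$. Let $(\nu_k)_{k\geq0}$ be an offspring law with mean $1$ and variance $\sigma^2\in(0,\infty)$. Fix $\kappa,\gamma>0$ and set $\tg=\gamma\sigma^2$.

The numbers of particles of the two types at $x\in\Lambda_n$ are $\xi_t(x)$ and $\eta_t(x)$. Each particle jumps at rate $\kappa$, by a step with law $p$ taken modulo $l$. For each of the two types, at rate $\gamma\nu_k\xi_t(x)\eta_t(x)$ one particle at $x$ is replaced by $k$ particles of the same type. This Markov chain does not explode \cite[Theorem 2.3]{JM}. Initial configurations are deterministic unless stated otherwise.

We embed $\Lambda_n$ in $\T=\mathbb R^d/\mathbb Z^d$ by $x\mapsto x/l$, and write $m_n$ for the uniform probability on $\Lambda_n$. Define
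\[
\beta_n=\begin{cases}N,&d\geq3,\\ dl^2/\kappa,&d\leq2,\end{cases}
\qquad \lambda_n=\frac{\tg\beta_n}N,\qquad u_t=\xi_{\beta_nt},\quad v_t=\eta_{\beta_nt},
\]
\[
U^n_t=u_t\,m_n,\qquad V^n_t=v_t\,m_n,\qquad \Gamma^n(ds,dx)=\lambda_nu_s(x)v_s(x)\,m_n(dx)\,ds .
\]
We write $Z^n=(U^n,V^n)$, $W^n=U^n+V^n$ and $\Gamma^n_t=\Gamma^n([0,t]\times\T)$. The rescaled total masses are $X^n_t=U^n_t(\T)$ and $Y^n_t=V^n_t(\T)$. Finite measures carry the weak topology, and processes the Skorokhod topology on $[0,\infty)$. A sequence is \emph{C-tight} if it is tight and its limit points are continuous.

\subsection{Main Results}

\begin{thm}\label{t:high}
Let $d\geq3$ and $(X^n_0,Y^n_0)\to(\theta_1,\theta_2)\in\mathbb R_+^2$. The processes $(X^n,Y^n)$ converge in law to the solution of \eqref{sde} started at $(\theta_1,\theta_2)$ if and only if
\begin{equation}\label{overlap}
\pi_n(z):=\frac1{N^2}\sum_{x\in\Lambda_n}\xi_0(x)\eta_0(x+z)\longrightarrow0\qquad\text{for every }z\in\mathbb Z^d .
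\end{equation}
\end{thm}

\begin{rem}
Condition \eqref{overlap} holds if $\max_x\xi_0(x)=o(N)$, so Theorem~\ref{t:JM} is a special case. By conditioning, the theorem also covers i.i.d.\ initial configurations with finite means.
\end{rem}

The proof uses neither duality nor the result of \cite{CDG}. It rests on an $L\log L$ bound for $\xi_t(x)\eta_t(x)$, which needs second moments only.

For $d\leq2$ we make the following standing assumption:
\begin{equation}\label{low}
\text{$p$ is nearest neighbor},\qquad \xi_0,\eta_0\leq C_0\ \text{ for all }n,\qquad Z^n_0\to Z_0 .
\end{equation}
Let $q_t$ be the density of standard Brownian motion on $\T$, and set $S_t\mu(x)=\int q_t(x-y)\mu(dy)$. The next definition follows \cite{BHO}.

\begin{defn}
A \emph{solution of} (MP) is a continuous adapted pair $Z=(U,V)$ of finite measure-valued processes on $\T$, together with an adapted random measure $\Gamma(ds,dx)$ for which $\Gamma_t$ is finite and continuous, with the following property. For smooth $\varphi,\psi$ the processes
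\[
U_t(\varphi)-\int_0^tU_s(\tfrac12\Delta\varphi)\,ds,\qquad V_t(\psi)-\int_0^tV_s(\tfrac12\Delta\psi)\,ds
\]
are orthogonal local martingales, with brackets $\int_0^t\!\int\varphi^2d\Gamma$ and $\int_0^t\!\int\psi^2d\Gamma$.
\end{defn}

We use the symbols $W,X,Y,\Gamma_t$ for solutions as we did for the particle system.

\begin{thm}\label{t:one}
Let $d=1$ and assume \eqref{low}. Then $Z^n$ converges in law to the unique solution of \textup{(MP)} started at $Z_0$ which satisfies, for some $C$,
\begin{equation}\label{S}
\E[U_t(dy)V_t(dz)]\leq Ct^{-1/2}|y-z|\,dy\,dz,\qquad t>0.
\end{equation}
In particular, the limit does not depend on $\gamma$, $\kappa$ or $\nu$.
\end{thm}

The limit is continuous and $\E X_tY_t\leq Ct^{-1/2}$. So if $X_0Y_0>0$, the total masses change on the time scale $l^2$, and not earlier.

For $d=2$ the number $\lambda_n=\lambda:=2\gamma\sigma^2/\kappa$ does not depend on $n$. We say that a solution of (MP) has \emph{rate} $\lambda$ if, for all $a\geq0$ and Borel $g\geq0$,
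\begin{equation}\label{R}
\E\Big[\int_a^\infty\!\!\int g\,d\Gamma\,\Big|\,\F_a\Big]=\lambda\int_a^\infty\!\!\int g(s,x)\,S_{s-a}U_a(x)\,S_{s-a}V_a(x)\,dx\,ds .
\end{equation}
The particle system satisfies the lattice version of this identity exactly. With $I_0$ the modified Bessel function, set
\[
c_*=\sup_{t>0}t\,\big(e^{-t}I_0(t)\big)^2\approx0.2198,\qquad \lambda_0=\frac{2^{1/4}}{\pi c_*}\approx1.72 .
\]

\begin{thm}\label{t:two}
Let $d=2$ and assume \eqref{low}.

\textup{(a)} For every $\lambda$, the sequence $Z^n$ is C-tight and its limit points solve \textup{(MP)}.

\textup{(b)} If $\lambda<\lambda_0$, then $Z^n$ converges in law. The limit is the unique solution of rate $\lambda$ started at $Z_0$ which satisfies, for some $\alpha\in(0,1/4)$,
\begin{equation}\label{T}
\sup_{t\leq T,\ r\leq1,\ x\in\T}r^\alpha\,\E\big[(S_rW_t(x))^3\big]<\infty\qquad\text{for all }T.
\end{equation}

\textup{(c)} Every solution of \textup{(MP)} satisfies
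\begin{equation}\label{16}
\E[\Gamma_{a+T}-\Gamma_a\,|\,\F_a]\leq16\int_0^T\!\!\int S_tU_a(x)\,S_tV_a(x)\,dx\,dt .
\end{equation}
Hence, if $X_0Y_0>0$, there is no solution of rate $\lambda>16$.
\end{thm}

\begin{rem}
The process of \cite{D1} is specified by $\Gamma=\lambda L$, where the collision local time $L$ is a limit of averages of $S_rU_s(x)S_rV_s(x)\,dx\,ds$ over $r\in(0,\eps)$. For a continuous integrable increasing process, Meyer's approximation $\eps^{-1}\int_0^t\E[\Gamma_{s+\eps}-\Gamma_s|\F_s]\,ds$ converges to $\Gamma_t$ in $L^1$. Thus \eqref{R} gives $\Gamma=\lambda L$, while \eqref{16} gives $\Gamma_t\leq16L_t$ whenever $L$ exists. So the torus version of that process does not exist for $\lambda>16$ either.
\end{rem}

\begin{rem}
The planar case is not completely solved here. For $\lambda\geq\lambda_0$ we do not prove that the limit point is unique, or that it is random. We do not claim that $\lambda_0$ or $16$ is optimal. Part (c) shows that some restriction on $\lambda$ in (b) is necessary.
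\end{rem}

\section{Moment computations}\label{s:mom}

In Sections~\ref{s:mom}--\ref{s:tight} we usually omit the index $n$ from the processes, and $(\F_t)$ is the filtration in rescaled time. Let $p^n_t$ be the transition function of the walk on $\Lambda_n$. Put $q^n_t=Np^n_{\beta_nt}$, $S^n_t\mu=q^n_t*\mu$ and $S^n_t\varphi=S^n_t(\varphi\,m_n)$. By symmetry, $q^n_{t}(x)\leq q^n_{t}(0)$. The constants $c,C$ never depend on $n$.

Fix $t>0$ and $\varphi,\psi\geq0$ on $\Lambda_n$. For $s\leq t$ let $\varphi_s=S^n_{t-s}\varphi$, $\psi_s=S^n_{t-s}\psi$, and
\[
A_s=U_s(\varphi_s),\qquad B_s=V_s(\psi_s).
\]
The first lemma is essentially \cite[Lemma 5.1 and Corollary 5.2]{JM}.

\begin{lem}\label{l:mart}
$A$ and $B$ are square integrable, purely discontinuous martingales without common jumps. With $\mathcal D\varphi(x)=\beta_n\kappa\sum_zp(z)(\varphi(x+z)-\varphi(x))^2$,
\[
\langle A\rangle_s=\int_0^s\!\!\int\varphi_r^2\,d\Gamma+\frac1N\int_0^sU_r(\mathcal D\varphi_r)\,dr,
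\]
and similarly for $B$. The last term, which we call the migration part, has mean at most $N^{-1}U_0(S^n_t\varphi^2)$. Moreover,
\begin{equation}\label{prod}
\E[u_t(x)v_t(y)\,|\,\F_s]=S^n_{t-s}U_s(x)\,S^n_{t-s}V_s(y).
\end{equation}
\end{lem}

\begin{proof}
Compensating the jumps gives local martingales with these brackets. The product $XY$ is a non-negative local martingale, so $\E X_sY_s\leq X_0Y_0$ and the brackets are integrable. The bound on the migration part follows from $\partial_rS^n_r(\varphi_r^2)=S^n_r\mathcal D\varphi_r$. Finally, $AB$ is a martingale, which gives \eqref{prod}.
\end{proof}

Branchings of a given type with $k$ offspring occur at rate $\nu_kN^2\sigma^{-2}d\Gamma_s$. Hence, if $\tau_n$ are stopping times with $\sup_n\E\Gamma_{\tau_n}<\infty$, then for every $\eps>0$
\begin{equation}\label{lind}
\E\sum_{s\leq\tau_n}|\Delta X_s|^2\,1_{\{|\Delta X_s|>\eps\}}\leq C\sum_{|k-1|>\eps N}(k-1)^2\nu_k\longrightarrow0,
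\end{equation}
and likewise for $Y$. We will use the following standard fact (see \cite[Theorem VI.4.13 and Section IX.1]{JS}). If a sequence of martingales has tight initial values, C-tight brackets, and satisfies a Lindeberg condition such as \eqref{lind}, then it is C-tight. Its limit points are continuous local martingales whose brackets are the limits of the brackets.

\begin{lem}\label{l:ent}
Let $F\geq0$ be $C^2$ on $\mathbb R_+^2$, with $F_{xx},F_{yy}\leq2c$. For stopping times $\tau\leq\tau'\leq t$,
\[
\E[F(A_{\tau'},B_{\tau'})|\F_\tau]\leq F(A_\tau,B_\tau)+c\,\E\big[\langle A\rangle_{\tau'}-\langle A\rangle_\tau+\langle B\rangle_{\tau'}-\langle B\rangle_\tau\,\big|\,\F_\tau\big].
\]
In particular, for $f(x,y)=xy\log(1+x+y)$,
\begin{equation}\label{LlogL}
\E f(A_t,B_t)\leq f(A_0,B_0)+\operatorname{Var}A_t+\operatorname{Var}B_t .
\end{equation}
\end{lem}

\begin{proof}
Only one coordinate jumps at a time, so no mixed derivative appears in It\^o's formula. Each jump term is at most $c$ times the squared jump. Now localize and apply Fatou's lemma. For $f$, note that $f_{xx}\leq2y/(1+x+y)\leq2$, and symmetrically for $f_{yy}$.
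\end{proof}

\begin{lem}\label{l:conc}
If $\psi=\varphi$, then
\[
\E\int_0^t\!\!\int(A_sB_s)^{-1/4}\varphi_s^2\,d\Gamma\leq C(A_0B_0)^{3/4},
\]
where $C$ depends only on $\nu$.
\end{lem}

\begin{proof}
Apply It\^o's formula to $G(x,y)=(xy)^{3/4}$ until $AB$ vanishes. After that time $\varphi_s^2\,d\Gamma=0$. Since $G$ is concave in each variable, every jump term is non-positive. We keep only the branchings with no offspring, noting that $\nu_0>0$. We have
\[
G(x-h,y)-G(x,y)+hG_x(x,y)\leq-\tfrac3{32}h^2x^{-5/4}y^{3/4},
\]
and $x^{-5/4}y^{3/4}+x^{3/4}y^{-5/4}\geq2(xy)^{-1/4}$. Therefore
\[
G(A_s,B_s)+\frac{3\nu_0}{16\sigma^2}\int_0^s\!\!\int(A_rB_r)^{-1/4}\varphi_r^2\,d\Gamma
\]
is a non-negative local supermartingale.
\end{proof}

\section{Proof of Theorem \ref{t:high}}\label{s:high}

Here $\lambda_n=\tg$ and
\[
\langle X\rangle_t=\langle Y\rangle_t=\Gamma_t=\tg\int_0^tc_s\,ds,\qquad c_s=\int u_sv_s\,dm_n .
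\]
Since $p$ is irreducible, $\sum_zp(z)(1-\cos k\cdot z)\geq c|k|^2$ on $[-\pi,\pi]^d$. Fourier inversion gives
\begin{equation}\label{heat}
|p^n_t(x)-N^{-1}|\leq C(1+t)^{-d/2}e^{-ct/l^2}.
\end{equation}
Fix $T\geq1$ and put $\delta=l^{-1/2}$. Then
\begin{equation}\label{mix}
\sup_{t\geq\delta}\max_x|q^n_t(x)-1|\to0,\qquad \int_0^Tq^n_{2s}(0)\,ds\leq C .
\end{equation}
By \eqref{prod}, for every initial configuration,
\begin{equation}\label{EG}
\E\Gamma_t=\tg\int_0^t\!\!\iint q^n_{2s}(x-y)U_0(dx)V_0(dy)\,ds\leq CX_0Y_0,\qquad t\leq T.
\end{equation}

\begin{lem}\label{l:repl}
For $t\in(0,T]$, $\ \Gamma_t-\Gamma_\delta-\tg\int_0^tX_sY_s\,ds\to0$ in $L^1$.
\end{lem}

\begin{proof}
Let $s\in[\delta,T]$. Lemma~\ref{l:mart} with $\varphi=N1_{\{x\}}$ gives
\[
\int\operatorname{Var}u_s(x)\,m_n(dx)\leq X_0+\tg X_0Y_0\int_0^sq^n_{2(s-r)}(0)\,q^n_{2r}(0)\,dr\leq C .
\]
Indeed, by \eqref{mix}, one of the two factors in the integral is at most $2$ for large $n$. The same bound holds for $v_s$. Also, $\E u_s(x)$ and $\E v_s(x)$ are bounded, by \eqref{mix}. So \eqref{LlogL} yields $\int\E f(u_s,v_s)\,dm_n\leq C$. Since $\log(1+uv)\leq2\log(1+u+v)$, Jensen's inequality gives $\E[c_s\log(1+c_s)]\leq C$. Hence
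\[
\E(c_s-K)^+\leq C/\log K,\qquad K\geq2 .
\]
The variables $D_s=c_s\wedge K-\E[c_s\wedge K|\F_{s-\delta}]$ are bounded by $K$, and $\E D_sD_{s'}=0$ if $|s-s'|\geq\delta$. It follows that
\[
\E\Big|\int_\delta^t\big(c_s-\E[c_s|\F_{s-\delta}]\big)ds\Big|\leq K\sqrt{2T\delta}+\frac{CT}{\log K}.
\]
Let $n\to\infty$ and then $K\to\infty$. By \eqref{prod} and \eqref{mix}, $\E[c_s|\F_{s-\delta}]=(1+o(1))X_{s-\delta}Y_{s-\delta}$ uniformly. As $\E X_sY_s=X_0Y_0$, the lemma follows.
\end{proof}

\begin{lem}\label{l:layer}
Condition \eqref{overlap} holds if and only if $\E\Gamma_\delta\to0$.
\end{lem}

\begin{proof}
Let $p_s$ be the transition function on $\mathbb Z^d$. By \eqref{EG},
\[
\E\Gamma_\delta=\tg\int_0^{N\delta}\sum_{z\in\mathbb Z^d}p_{2s}(z)\pi_n(z)\,ds .
\]
Since $p_{2s}(z)>0$, the convergence $\E\Gamma_\delta\to0$ implies \eqref{overlap}. Conversely, $\sum_{z\in\Lambda_n}\pi_n(z)=X_0Y_0$, so by \eqref{heat} the times $s\geq R$ contribute at most $C(\delta+R^{1-d/2})$. Under \eqref{overlap}, the contribution of $s\leq R$ tends to zero by dominated convergence.
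\end{proof}

\begin{proof}[Proof of Theorem \ref{t:high}]
Assume \eqref{overlap}. By the two lemmas, $\Gamma_t-\tg\int_0^tX_sY_s\,ds\to0$ in probability for each $t$. Both terms are increasing, and $\sup_sX_sY_s$ is tight by the maximal inequality. So the convergence is locally uniform and $\Gamma$ is C-tight. By \eqref{lind} and \eqref{EG}, $(X^n,Y^n)$ is C-tight. Each limit point is a pair of orthogonal non-negative local martingales with common bracket $\tg\int X_sY_s\,ds$, hence a weak solution of \eqref{sde}.

Conversely, suppose that $(X^n,Y^n)$ converges to a continuous process. Let $\tau$ be the first time at which $|X-X_0|+|Y-Y_0|>\eps$. Then $\Prob(\tau\leq\delta)\to0$. By \eqref{lind},
\[
\E\Gamma_{\tau\wedge\delta}=\E(X_{\tau\wedge\delta}-X_0)^2\leq2\eps^2+o(1).
\]
By \eqref{EG} and the strong Markov property,
\[
\E[\Gamma_\delta-\Gamma_{\tau\wedge\delta}]\leq C\,\E[X_\tau Y_\tau;\tau\leq\delta]=C\,\E[X_\delta Y_\delta;\tau\leq\delta].
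\]
This tends to zero, because \eqref{LlogL} with $\varphi=\psi=1$ makes $X_\delta Y_\delta$ uniformly integrable. Thus $\E\Gamma_\delta\to0$, and Lemma~\ref{l:layer} gives \eqref{overlap}.
\end{proof}

\section{Tightness for $d\leq2$}\label{s:tight}

From now on $d\leq2$ and \eqref{low} holds.

\begin{prop}\label{p:tight}
The sequence $(Z^n,\Gamma^n)$ is C-tight, and every limit point solves \textup{(MP)}.
\end{prop}

Define
\[
\rho=\inf\{t:\ X_t+Y_t\geq K\ \text{ or }\ \Gamma_t\geq K\}.
\]
The maximal inequality and Lemma~\ref{l:conc} with $\varphi=1$ give
\begin{equation}\label{loc}
\lim_{K\to\infty}\sup_n\Prob(\rho<\infty)=0 .
\end{equation}
Fix $K$ and $T$. In this section constants may depend on them, and $o(1)$ refers to $n\to\infty$ with all other parameters fixed.

The function $r\mapsto r^{d/2}q_r(x)$ is increasing, and $q_r(0)\asymp r^{-d/2}$ for bounded $r$. By the Fourier series of $q^n_r$, for $r$ in a compact subset of $(0,\infty)$ we have $q^n_r/q_r\to1$ uniformly, and $q^n_r$ is Lipschitz uniformly in $n$. So for test functions $q^n_r(x-\cdot)$ with such $r$, the migration part of the bracket up to $\rho$ has a deterministic bound $o(1)$. By \eqref{lind}, the largest jump of such a martingale up to $\rho$ tends to zero in probability.

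The main step is to show that the two types do not accumulate at a common point. Put
\[
\mathcal C_\eps(s)=\eps^{d/2}\int S^n_\eps U_s\,S^n_\eps V_s\,dm_n=\eps^{d/2}\iint q^n_{2\eps}(x-y)U_s(dx)V_s(dy).
\]

\begin{lem}\label{l:noconc}
For any stopping times $\tau=\tau_n\leq T$,
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\E[\mathcal C_\eps(\tau);\tau<\rho]=0.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{p:tight}]
Apply Lemma~\ref{l:conc} on $[\tau,\tau+\eps]$ with $\varphi_s=q^n_{\tau+2\eps-s}(x-\cdot)$, and integrate over $x$. Before $\rho$ we have $A_sB_s\leq C\eps^{-d}$, and $\int\varphi_s(y)^2m_n(dx)\geq c\eps^{-d/2}$. Hence, on $\{\tau<\rho\}$,
\[
\E[\Gamma_{(\tau+\eps)\wedge\rho}-\Gamma_\tau|\F_\tau]\leq C\eps^{d/4}\int(S^n_{2\eps}U_\tau\,S^n_{2\eps}V_\tau)^{3/4}dm_n\leq C\,\mathcal C_{2\eps}(\tau)^{1/2}.
\]
The last step is the Cauchy--Schwarz inequality, together with $\int(S^n_{2\eps}U_\tau\,S^n_{2\eps}V_\tau)^{1/2}dm_n\leq K$. By Lemma~\ref{l:noconc}, Aldous's criterion and \eqref{loc}, the processes $\Gamma^n_t$ are C-tight.

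For smooth $\varphi$, the rescaled generator of the walk applied to $\varphi$ converges uniformly to $\frac12\Delta\varphi$. The martingale part of $U^n(\varphi)$, stopped at $\rho$, has bracket $\int\!\!\int\varphi^2d\Gamma^n+o(1)$, and it satisfies the Lindeberg condition by \eqref{lind}. The same holds for $V^n$, and the two are orthogonal. Since $\T$ is compact, the fact recalled after \eqref{lind}, together with \eqref{loc}, completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:noconc}]
Fix $\zeta\in(0,1/4)$. For $a\in\eps\mathbb N_0\cap[0,T]$ let
\[
G_a=\Big\{\max_x\eps^{d/2}S^n_{3\eps}W_a(x)\leq\zeta\Big\}.
\]
Let $a_*$ be the largest point of $\eps\mathbb N_0$ not exceeding $(\tau-\eps)^+$. Then $a_*\leq\tau\leq a_*+2\eps$.

\emph{Step 1: on $G_{a_*}$ the overlap is small.}
Let $h$ be smooth and non-decreasing, with $h=0$ on $[0,1]$ and $h=\log$ on $[2,\infty)$. The function $F(x,y)=xy\,h((x+y)/\zeta)$ has $F_{xx},F_{yy}\leq C$, uniformly in $\zeta$. Also,
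\begin{equation}\label{split}
xy\leq\sqrt\zeta\,(x+y)+\frac{2F(x,y)}{\log(1/\zeta)} .
\end{equation}
For $s\in[a,a+2\eps]$ put $A^a_s(x)=\eps^{d/2}S^n_{a+3\eps-s}U_s(x)$, and define $B^a_s(x)$ from $V$ in the same way. Let $\bar m=\eps^{-d/2}m_n$. Before $\rho$,
\[
\int(A^a_s+B^a_s)\,d\bar m\leq K,\qquad \int d\langle A^a(x)\rangle_s\,\bar m(dx)\leq C\,d\Gamma_s+o(1)\,ds,
\]
and the second bound also holds for $B^a$. On $G_a$ we have $F(A^a_a,B^a_a)=0$. Apply Lemma~\ref{l:ent} between the times $a$ and $a\vee(\tau\wedge\rho\wedge(a+2\eps))$, integrate against $\bar m$, and sum over $a$. This gives
\[
\E\Big[\int F(A^{a_*}_\tau,B^{a_*}_\tau)\,d\bar m;\ \tau<\rho,\ G_{a_*}\Big]\leq C+o(1).
\]
Since $\mathcal C_\eps(\tau)\leq C\int A^{a_*}_\tau B^{a_*}_\tau\,d\bar m$, \eqref{split} yields
\begin{equation}\label{st1}
\E[\mathcal C_\eps(\tau);\ \tau<\rho,\ G_{a_*}]\leq C\sqrt\zeta+\frac C{\log(1/\zeta)}+o(1).
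\end{equation}

\emph{Step 2: $G_a$ holds after a period with little branching.}
Let $M$ be an integer with $M\eps\leq1$, and put $a'=(a-M\eps)^+$. For $s\in[a',a]$,
\[
D^a_s=\eps^{d/4}\big(S^n_{\eps+a-s}W_s-S^n_{\eps+a-a'}W_{a'}\big)
\]
is a martingale with values in $L^2(m_n)$. Before $\rho$ its scalar bracket satisfies $d\langle D^a\rangle_s\leq C\,d\Gamma_s+o(1)\,ds$. On $\{a<\rho\}$, the Cauchy--Schwarz inequality gives
\[
\eps^{d/2}S^n_{3\eps}W_a=\eps^{d/2}S^n_{3\eps+a-a'}W_{a'}+\eps^{d/4}S^n_{2\eps}D^a_a\leq C\big(M^{-d/2}+\eps^{d/2}+\|D^a_a\|\big).
\]
Here the term $\eps^{d/2}$ covers the case $a'=0$, by \eqref{low}. Choose $M$ large and then $\eps_0$ small, both depending on $\zeta$. For $\eps\leq\eps_0$ we then have $\|D^a_a\|\geq3c\zeta$ on $G_a^c\cap\{a<\rho\}$.

Let $\omega>0$. Stop $D^a$ at $\rho$, or when $\Gamma_s-\Gamma_{a'}$ exceeds $\omega$. Outside an event of probability $o(1)$, its jumps are smaller than $c\zeta$. To reach norm $3c\zeta$ it must then first reach norm $c\zeta$, and afterwards move by a further $c\zeta$. By two applications of Doob's inequality, this has probability at most
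\[
C\zeta^{-4}(\omega+o(1))\,\E\langle D^a\rangle,
\]
where $\langle D^a\rangle$ is the total stopped bracket. Each time lies in at most $M$ of the intervals $(a',a]$, so $\sum_a\E\langle D^a\rangle\leq CM+o(1)$. Therefore
\begin{equation}\label{st2}
\Prob\big(\tau<\rho,\ G_{a_*}^c,\ \Gamma_{a_*}-\Gamma_{a_*'}\leq\omega\big)\leq CM\omega\zeta^{-4}+o(1).
\end{equation}

\emph{Step 3: averaging over scales.}
Use Steps 1 and 2 at the scales $\eps_j=\eps_0(M+2)^{-j}$, $1\leq j\leq J$. At scale $\eps_j$, the interval $(a_*',a_*]$ is contained in $(\tau-\eps_{j-1},\tau-\eps_j]$. These intervals are disjoint. So on $\{\tau<\rho\}$ at most $K/\omega$ of them have $\Gamma$-mass larger than $\omega$.

For fixed $\eps\leq\eps_J$ and large $n$ we have $\mathcal C_\eps\leq2\,\mathcal C_{\eps_j}$ for all $j$, and $\mathcal C_{\eps_j}\leq C$ before $\rho$. Averaging over $j$ and using \eqref{st1} and \eqref{st2}, we obtain
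\[
\limsup_n\E[\mathcal C_\eps(\tau);\tau<\rho]\leq C\Big(\sqrt\zeta+\frac1{\log(1/\zeta)}+\frac{M\omega}{\zeta^4}+\frac1{J\omega}\Big).
\]
Choose $\zeta$ small, then $\omega$ small, then $J$ large.
\end{proof}

\section{Proofs of Theorems \ref{t:one} and \ref{t:two}}\label{s:low}

Theorem~\ref{t:two}(a) is contained in Proposition~\ref{p:tight}. Call a solution of (MP) \emph{admissible} if its initial state is deterministic with bounded densities, and if it satisfies \eqref{S} (for $d=1$), or \eqref{R} and \eqref{T} (for $d=2$). We need two propositions.

\begin{prop}\label{p:adm}
If $d=1$, or if $d=2$ and $\lambda<\lambda_0$, then every limit point of $(Z^n,\Gamma^n)$ is admissible.
\end{prop}

For a pair $\Phi=(\Phi_1,\Phi_2)$ of non-negative continuous functions, Mytnik's duality function \cite{M} is
\[
H(Z,\Phi)=e^{-[Z,\Phi]},\qquad [Z,\Phi]=(U+V)(\Phi_1+\Phi_2)+i(U-V)(\Phi_1-\Phi_2).
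\]

\begin{prop}\label{p:dual}
Let $Z$ and $\tilde Z$ be independent admissible solutions, with the same rate if $d=2$, and let $\tilde Z_0=\Phi\,dx$. Let $0\leq t_0<t$, and let $\Theta$ be a function of $(Z_s)_{s\leq t_0}$ with $|\Theta|\leq1$. Then, with $\delta_k=(t-t_0)^2/k^2$,
\[
\E[\Theta H(Z_t,\Phi)]=\lim_{k\to\infty}\E\big[\Theta H(Z_{t_0},S_{\delta_k}\tilde Z_{t-t_0})\big].
\]
\end{prop}

\begin{proof}[Proof of Theorems \ref{t:one} and \ref{t:two}\textup{(b)}]
Every $\Phi\,dx$ is a limit of bounded particle configurations. So by Propositions~\ref{p:tight} and~\ref{p:adm} there is an admissible $\tilde Z$ started there. Fix one for each $\Phi$.

The functions $H(\cdot,\Phi)$ are bounded and continuous, separate points, and form a class closed under products and conjugation. Hence they determine finite measures \cite[Theorem 3.4.5]{EK}. By Proposition~\ref{p:dual}, the law of $(Z_{t_1},\dots,Z_{t_j})$ therefore determines that of $(Z_{t_1},\dots,Z_{t_{j+1}})$. So admissible solutions are unique in law, and all limit points of $Z^n$ coincide.
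\end{proof}

\subsection{Proof of Proposition \ref{p:adm} for $d=1$}

Two walks killed when they meet also govern the mixed moments in \cite{HO}. Here we use them after stopping. Let $F\geq0$ be continuous on $\T^2$ and zero near the diagonal. Let $F_s(y,z)$ be the mean of $F$ at time $t-s$ for two independent rescaled walks started at $y,z$ and killed when they meet. Then $F_s$ vanishes on the diagonal. By the gambler's ruin estimate, $F_s\leq C_F/l$ at neighboring sites.

Branching contributes nothing to the drift of $(U^n_s\otimes V^n_s)(F_s)$, and the backward equation removes all off-diagonal terms. The remaining drift is at most
\[
N^{-2}\sum_yu_s(y)v_s(y)\cdot2l^2\cdot\frac{C_F}l\,ds=\frac{2C_F}{\lambda_n}\,d\Gamma^n_s .
\]
By reversibility of the killed walks and \eqref{low},
\[
\E[(U^n_t\otimes V^n_t)(F);\,t<\rho]\leq C_0^2\iint F(y,z)\,\Prob_{y,z}(\text{no meeting by time }t)\,dm_n\,dm_n+\frac{2C_FK}{\lambda_n}.
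\]
Now $\lambda_n\to\infty$, and the probability is at most $C|y-z|t^{-1/2}+o(1)$ by the invariance principle. Let $n\to\infty$ and then $K\to\infty$, using \eqref{loc} and Fatou's lemma. This gives \eqref{S} off the diagonal. The diagonal carries no mass, since \eqref{prod} and Fatou's lemma give $\E[U_t\otimes V_t]\leq C_0^2\,dy\,dz$. \qed

\subsection{Proof of Proposition \ref{p:adm} for $d=2$}

In \cite{D1} fourth moments are used. We use a mixed third moment, which is finite as soon as $\sigma^2<\infty$.

\begin{lem}\label{l:third}
If $\lambda<\lambda_0$, there is $\alpha\in(0,1/4)$ such that for every $T$,
\[
\E[u_t(x)v_t(x)\,S^n_rW^n_t(z)]\leq C_Tr^{-\alpha},\qquad t\leq T,\quad 0<r\leq T+1,\quad x,z\in\Lambda_n.
\]
\end{lem}

\begin{proof}
For fixed $n$, the drift of $XY(X+Y)$ is at most a constant times $XY(X+Y)$. So $\mathcal A_t(x,z)=\E[u_t(x)v_t(x)(u_t+v_t)(z)]$ is locally bounded in $t$.

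Consider the factorial products
\[
u(x)v(y)\big(u(z)-1_{\{z=x\}}\big),\qquad u(x)v(y)\big(v(z)-1_{\{z=y\}}\big).
\]
Migration acts on each of them as the generator of three independent walks. Branching adds the drift $\tg\beta_n1_{\{z=x\}}u(x)v(x)v(y)$ to the first, and $\tg\beta_n1_{\{z=y\}}u(y)v(y)u(x)$ to the second. Apply Duhamel's formula at $y=x$ and add the two results. By \eqref{low} and \eqref{prod},
\[
\mathcal A_t(x,z)\leq C+\lambda\int_0^t\!\!\iint q^n_s(x-y)q^n_s(z-y)q^n_s(x-y')\,\mathcal A_{t-s}(y,y')\,m_n(dy)m_n(dy')\,ds .
\]
For $\vartheta>0$ let $h(r)$ be the supremum of $e^{-\vartheta t}\E[u_t(x)v_t(x)S^n_rW^n_t(z)]$ over $t\leq T$ and $x,z\in\Lambda_n$. Applying $S^n_r$ in the variable $z$, we get
\begin{equation}\label{hineq}
h(r)\leq C+\lambda\int_0^Te^{-\vartheta s}q^n_{2s+r}(0)\,h(s)\,ds .
\end{equation}
Each coordinate of the rescaled walk jumps at rate $l^2$. Comparing its Fourier sum with the corresponding integral gives
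\[
q^n_r(0)\leq\big(1+le^{-l^2r}I_0(l^2r)\big)^2\leq\big(1+\sqrt{c_*/r}\big)^2\leq c'/r+C
\]
for any $c'>c_*$. Let $h^*=\sup_{0<r\leq T+1}r^\alpha h(r)$, which is finite for each $n$. We have
\[
\int_0^\infty\frac{s^{-\alpha}}{2s+r}\,ds=\frac{2^{\alpha-1}\pi}{\sin\pi\alpha}\,r^{-\alpha}.
\]
So \eqref{hineq} implies
\[
h^*\leq C_T+\lambda\Big(\frac{2^{\alpha-1}\pi c'}{\sin\pi\alpha}+C_T\vartheta^{\alpha-1}\Big)h^* .
\]
For $\alpha=1/4$ and $c'=c_*$ the fraction equals $1/\lambda_0$. Take $\alpha<1/4$ and $c'>c_*$ close to these values, and then $\vartheta$ large. The coefficient of $h^*$ is then less than one.
\end{proof}

We next show that $\Gamma^n_T$ is uniformly integrable. Put $\mathcal J_t=\int_0^t1_{\{X^n_s+Y^n_s\leq K\}}d\Gamma^n_s$. Lemma~\ref{l:third} with $r=1$, averaged over $z$, gives $\E[\Gamma^n_T-\mathcal J_T]\leq C/K$. By Lemma~\ref{l:conc}, $\E[\mathcal J_T-\mathcal J_s|\F_s]\leq CK^2$ on $\{X^n_s+Y^n_s\leq K\}$. Hence
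\[
\E\mathcal J_T^2=2\,\E\int_0^T\E[\mathcal J_T-\mathcal J_s|\F_s]\,d\mathcal J_s\leq CK^2\,\E\Gamma^n_T\leq CK^2,
\]
which proves the claim. Also, $X^n_aY^n_a$ is uniformly integrable by \eqref{LlogL}.

By \eqref{prod}, the lattice version of \eqref{R} holds. Take $g$ continuous with compact support in $\{s>a\}$, and multiply by a bounded continuous functional of the past of $(Z^n,\Gamma^n)$. Both sides are uniformly integrable, so they pass to the limit. Since $\Gamma_t$ is continuous, this proves \eqref{R}.

Finally, for a limit point let $\mathcal W_s=S_{t+r-s}W_s(x)$, $s\leq t$. This is a non-negative continuous local martingale with
\begin{equation}\label{Wbr}
\langle\mathcal W\rangle_t=2\int_0^t\!\!\int q_{t+r-s}(x-y)^2\,\Gamma(ds,dy).
\end{equation}
By It\^o's formula, $\E\mathcal W_t^3\leq\mathcal W_0^3+3\,\E\int_0^t\mathcal W_s\,d\langle\mathcal W\rangle_s$. The last integral is the limit in law of its lattice versions. So Fatou's lemma and Lemma~\ref{l:third} give
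\[
\E\mathcal W_t^3\leq C+C\int_0^tq_{2(t+r-s)}(0)\,(t+r-s)^{-\alpha}ds\leq Cr^{-\alpha}.
\]
This is \eqref{T}. \qed

\subsection{Proof of Proposition \ref{p:dual}}

Put $\eps=(t-t_0)/k$ and $\delta=\eps^2$. Write $\ell_{a,r}=S_rU_a\,S_rV_a$, and let $\tilde\ell_{b,r}$ be the same expression for $\tilde Z$. The process $s\mapsto\ell_{s,a+r-s}(x)$ is a non-negative local martingale, so
\begin{equation}\label{ell}
\E\ell_{a,r}(x)\leq C,\qquad \E\tilde\ell_{b,r}(x)\leq C .
\end{equation}
For $a\geq t_0$, $b\geq0$ and $a+b\leq t$, set
\[
H_{a,b}=H(Z_a,S_{t+\delta-a-b}\tilde Z_b),\qquad J(a,b)=\E[\Theta H_{a,b}].
\]
We have $|H_{a,b}|\leq1$, and $H_{a,b}=H(\tilde Z_b,S_{t+\delta-a-b}Z_a)$. Since $S_\delta\Phi\to\Phi$ uniformly, it suffices to show that
\begin{equation}\label{tele}
J(t,0)-J(t_0,t-t_0)=\sum\big(J(a+\eps,b)-J(a,b+\eps)\big)
\end{equation}
tends to zero. The sum runs over $a=t_0+j\eps$, $0\leq j<k$, with $b=t-a-\eps$.

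Fix such $a,b$ and put $r(s)=a+\eps+\delta-s$. Given $\tilde Z$, It\^o's formula and (MP) show that
\begin{equation}\label{ito}
H_{s,b}-4\int_a^s\!\!\int H_{s',b}\,\tilde\ell_{b,r(s')}(x)\,\Gamma(ds',dx),\qquad a\leq s\leq a+\eps,
\end{equation}
is a local martingale. The symmetric statement holds in the second time variable, given $Z$.

\medskip\noindent\emph{The case $d=1$.}
As in \cite{BHO}, we use the separation of types. Since $\Gamma$ need not be integrable, we also kill both processes. Let $\tau$ and $\tilde\tau$ be the times at which $\Gamma$ and $\tilde\Gamma$ reach $K$, and put
\[
J_K(a,b)=\E[\Theta H_{a,b};\ a<\tau,\ b<\tilde\tau].
\]
By \eqref{S} and \eqref{ell}, $\E\tilde\ell_{b,r}(x)\leq C(1\wedge\sqrt{r/b})$. For $s\in[a,a+\eps]$ we have $r(s)\leq2\eps$ and $b\geq t-s-\eps$. So \eqref{ito} and independence give
\[
|J_K(a+\eps,b)-J_K(a,b)|\leq\Prob(a<\tau\leq a+\eps)+C\,\E\int_{a\wedge\tau}^{(a+\eps)\wedge\tau}\Big(1\wedge\sqrt{\frac{\eps}{(t-s-\eps)^+}}\Big)d\Gamma_s .
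\]
The symmetric bound holds for $J_K(a,b+\eps)-J_K(a,b)$. After summation, the integrals tend to zero as $\eps\to0$, by dominated convergence and the continuity of $\Gamma$ and $\tilde\Gamma$. Thus the upper limit of the modulus of \eqref{tele} is at most $3\Prob(\tau\leq t)+3\Prob(\tilde\tau\leq t)$. Let $K\to\infty$.

\medskip\noindent\emph{The case $d=2$.}
Take $\alpha<1/4$ for which both solutions satisfy \eqref{T}. Define
\[
\mathcal Q=\int_a^{a+\eps}\!\!\int\big(S_{r(s)}\tilde W_b(y)\big)^2\,\Gamma(ds,dy).
\]
We claim that
\begin{equation}\label{Q}
\|\mathcal Q\|_{3/2}\leq C\eps^{1-4\alpha/3}.
\end{equation}
Split $[a,a+\eps]$ into the intervals $I$ on which $r(s)\in[r,2r)$, where $r=2^j\delta\leq2\eps$. Let $t_I$ be the right endpoint of $I$. For $s\in I$ and $|x-y|\leq\sqrt r$, comparison of Gaussian densities gives
\[
S_{r(s)}\tilde W_b(y)\leq CS_{4r}\tilde W_b(x),\qquad q_{t_I+r-s}(x-y)\geq c/r .
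\]
Hence the contribution of $I$ to $\mathcal Q$ is at most
\[
Cr\int_\T\big(S_{4r}\tilde W_b(x)\big)^2\Big(\int_I\!\int q_{t_I+r-s}(x-y)^2\,\Gamma(ds,dy)\Big)dx .
\]
The bracket \eqref{Wbr} is integrable by \eqref{R}. So by the Burkholder--Davis--Gundy and Doob inequalities, the inner integral has $L^{3/2}$ norm at most $C\|S_rW_{t_I}(x)\|_3^2$. By Minkowski's inequality, independence and \eqref{T}, the contribution of $I$ has norm at most $Cr^{1-4\alpha/3}$. Summing over $j$ proves \eqref{Q}.

Given $\tilde Z$, the process $s\mapsto[Z_s,S_{r(s)}\tilde Z_b]$ is a continuous local martingale. The brackets of its real and imaginary parts increase by at most $2\mathcal Q$ on $[a,a+\eps]$. The function $e^{-z}$ is $1$-Lipschitz on $\{\operatorname{Re}z\geq0\}$. By H\"older's inequality, the Burkholder--Davis--Gundy inequality and \eqref{Q},
\[
\E\Big[\mathcal Q\sup_{a\leq s\leq a+\eps}|H_{s,b}-H_{a,b}|\Big]\leq C\,\E\mathcal Q^{3/2}\leq C\eps^{3/2-2\alpha}.
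\]
The integral in \eqref{ito} is bounded by the integrable variable $\mathcal Q$. So we may take expectations in \eqref{ito}, and replace $H_{s',b}$ by $H_{a,b}$ at a cost $O(\eps^{3/2-2\alpha})$. Then \eqref{R} gives
\[
J(a+\eps,b)-J(a,b)=4\lambda\,\E\Big[\Theta H_{a,b}\int_0^\eps\!\!\int\ell_{a,r}\,\tilde\ell_{b,\eps+\delta-r}\,dx\,dr\Big]+O(\eps^{3/2-2\alpha}).
\]
By symmetry, $J(a,b+\eps)-J(a,b)$ is given by the same expression with $\int_0^\eps$ replaced by $\int_\delta^{\eps+\delta}$. By \eqref{ell} and independence, the two main terms differ by $O(\delta)$. There are $O(1/\eps)$ terms in \eqref{tele}, so the sum is $O(\eps^{1/2-2\alpha}+\eps)$. This tends to zero. \qed

\subsection{Proof of Theorem \ref{t:two}(c)}

The idea is that the expected time spent by planar Brownian motion in a quadrant grows only logarithmically with the level at which it is stopped. A logarithm of the same origin governs the time scale in \cite{DKM}.

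By conditioning we may take $a=0$, with arbitrary finite initial measures. We may assume that the right-hand side of \eqref{16} is finite. For $z=x+iy=|z|e^{i\phi}$ in the closed quadrant, let
\[
F(x,y)=y^2+\frac2\pi\operatorname{Im}(z^2\log z)=\frac4\pi xy\log|z|+\frac2\pi\Big(\phi x^2+\big(\tfrac\pi2-\phi\big)y^2\Big).
\]
Then $\frac12\Delta F=1$ in the open quadrant. Since $\phi\leq y/x$ and $\frac\pi2-\phi\leq x/y$,
\begin{equation}\label{Fb}
-C\leq F(x,y)\leq\frac4\pi xy\,(1+\log|z|).
\end{equation}

Let $K>X_0+Y_0$ and let $\tau$ be the time at which $X+Y$ reaches $K$. Fix $x\in\T$, $t\leq T$ and $\eps\in(0,1)$. The processes $A_s=S_{t+\eps-s}U_s(x)$ and $B_s=S_{t+\eps-s}V_s(x)$, stopped at $t\wedge\tau$, are orthogonal continuous martingales. They have the same bracket and are bounded by $CK/\eps$. Both remain constant once one of them vanishes. It\^o's formula, \eqref{Fb} and the identity $\E A_{t\wedge\tau}B_{t\wedge\tau}=A_0B_0$ give
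\[
\E\int_0^{t\wedge\tau}\!\!\int q_{t+\eps-s}(x-y)^2\,\Gamma(ds,dy)\leq\frac4\pi\,S_{t+\eps}U_0(x)\,S_{t+\eps}V_0(x)\Big(\log\frac1\eps+C_K\Big)+C .
\]
Integrate over $x\in\T$ and $t\in[0,T]$. Since $q_{2r}(0)\geq1/(4\pi r)$, the left-hand side becomes at least
\[
\frac1{4\pi}\,\E\int_0^{T\wedge\tau}\log\frac{T-s+\eps}\eps\,d\Gamma_s .
\]
Divide by $\log(1/\eps)$ and let $\eps\to0$. By Fatou's lemma,
\[
\frac1{4\pi}\,\E\Gamma_{T\wedge\tau}\leq\frac4\pi\int_0^T\!\!\int S_tU_0\,S_tV_0\,dx\,dt .
\]
Letting $K\to\infty$ proves \eqref{16}. Under \eqref{low}, if $X_0Y_0>0$, the last integral is positive and finite. Then \eqref{R} forces $\lambda\leq16$. \qed

\end{document}
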